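\documentclass[12pt,a4paper]{article}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[plain]{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Gr}{\mathbb{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MCP}{\mathrm{MCP}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}

\title{\textbf{\large MEASURE CONTRACTION ON A CARNOT GROUP\\ CAN DEPEND ON THE SCALAR PRODUCT}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

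\begin{abstract}
We construct a stratified group of step four that satisfies a measure contraction property for some scalar products on its first layer and none for others. This settles a problem left open by Borza and Rizzi. All scalar products on this group are classified: the property holds exactly when the unit circle of a distinguished plane is an ellipse with axis ratio less than $3$.
\end{abstract}

\noindent\textbf{\textit{Keywords---}} Carnot groups, measure contraction property, semiconcavity\\
\textbf{\textit{MSC (2020)---}} 53C17, 53C23, 49Q22

\tableofcontents

\section{Introduction}

Carnot groups are the tangent spaces of sub-Riemannian manifolds at regular points. Such a space is determined by a stratified Lie group and a scalar product on the first layer of its Lie algebra. A change of scalar product alters the distance by a bounded factor, and has no effect on the Haar measure or on the abnormal curves. This work studies its effect on synthetic curvature bounds.

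The curvature-dimension condition fails on non-abelian Carnot groups \cite{Jui21}. The weaker measure contraction property $\MCP(K,N)$ of Ohta \cite{Oht07} and Sturm \cite{Stu06} was established on the Heisenberg groups by Juillet \cite{Jui09}, and then on ideal and corank one groups by Rifford \cite{Rif13} and Rizzi \cite{Riz16}. Badreddine and Rifford \cite{BaR20} proved it for every Carnot group whose distance is locally Lipschitz in charts off the diagonal. This covers all groups of step two, with any scalar product. On compact manifolds of step two their theorem assumes analyticity, which cannot be dropped, as Rizzi and Zhang have recently shown \cite{RZ26}.

In higher step, Borza and Rizzi \cite{BoR25} discovered that the property can fail. It does so on the Engel group and, under a Sard assumption, on every group with an Engel quotient. They observe that this obstruction does not involve the scalar product, and they leave open the following problem \cite[Section 1.6]{BoR25}: does some stratified group carry two sub-Riemannian Carnot structures, one with an $\MCP$ and one without? The corresponding phenomenon is known for non-Euclidean norms, by the work of Borza and Tashiro on the $\ell^p$-Heisenberg groups \cite{BT23}.

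We show that the answer is yes. Let $V=\R^2\oplus\R^4$, with coordinates $y_1,y_2,z_1,\dots,z_4$, and let $Y=\R^2\oplus\{0\}$. Given a scalar product on $V$, its unit vectors in $Y$ form an ellipse in the $(y_1,y_2)$-plane. We denote by $\tau\geqslant1$ the ratio of the axes of this ellipse.

\begin{theorem}[Dependence on the scalar product]\label{thm:main}
There is a stratified group $\Gr$ of step $4$ and dimension $28$, with first layer $V$, such that for every scalar product on $V$ the following are equivalent:
\begin{enumerate}[label=\normalfont(\roman*),noitemsep]
\item $\Gr$ satisfies $\MCP(K,N)$ for some $K\in\R$ and $N\in(1,+\infty)$;
\item $\Gr$ satisfies $\MCP(0,N)$ for some $N\in(1,+\infty)$;
\item the squared distance from the identity is horizontally semiconcave;
\item $\tau<3$.
\end{enumerate}
\end{theorem}

The group is written down in Section \ref{sec:group}. For example, the scalar product $\dd y_1^2+s^2\dd y_2^2+\sum\dd z_i^2$, with $s>0$, gives an $\MCP$ if and only if $1/3<s<3$. Both behaviours occur on open sets of scalar products. We also estimate how the dimension parameter degenerates at the threshold.

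\begin{proposition}\label{prop:rate}
For every compact set of scalar products on $V$ there is $C>0$ such that, if a member of the set makes $\Gr$ an $\MCP(0,N)$ space, then
\[
N\geqslant C^{-1}(3-\tau)^{-1/3}.
\]
\end{proposition}

The criteria recalled above apply on neither side of the threshold: the distance of $\Gr$ is never locally Lipschitz off the diagonal, and $\Gr$ has no Engel quotient (Remark \ref{rem:last}). No Sard property is assumed in this paper.

Horizontal lines play a central role here, as in Borza's study of the $\alpha$-Grushin plane \cite{Bor22}. There, the distortion coefficients $\beta_t$ are computed along explicit trigonometric geodesics, and the worst distortion is sought in the indeterminate limit where these flatten to a horizontal line. That limit can be written as
\begin{equation}\label{eq:borza}
\beta_t=t\,\frac{\int_0^tF^2}{\int_0^1F^2},\qquad\text{so that}\qquad
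\frac{\dd}{\dd t}\Big|_{t=1}\log\beta_t=1+\frac{F(1)^2}{\int_0^1F^2},
\end{equation}
with $F(s)=|x_0+u_0s|^\alpha$. A similar limit arises for the circular geodesics of $\Gr$ tangent to $Y$. When their curvature tends to zero and their covectors diverge at the right rate, two terms survive in the second variation. One produces distortion. The other destroys the positivity of the second variation, and its coefficient vanishes in some direction exactly when $\tau\geqslant3$. For $\tau<3$, we show that all the relevant geodesics with a large covector are close to these horizontal lines, and we bound a quotient of the type appearing in \eqref{eq:borza}.

The passage from horizontal semiconcavity to measure contraction is due to Badreddine and Rifford in the Lipschitz case. Horizontal semiconcavity itself holds in step two \cite{DLZ24} and fails in the Engel group \cite{MM16}.

Throughout, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are the $L^2$ and uniform norms. For a bilinear form $m$, we write $m_v:=m(v,\cdot)$.

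\section{Preliminaries}

\subsection{Carnot groups and the second variation}

We refer to \cite{ABB20} for the general theory. Let $\Gr$ be a Carnot group with identity $e$, Lie algebra $\g$, first layer $V$, distance $\dd$ and Haar measure $|\cdot|$. Linear forms on $V$ are identified with vectors through the scalar product $\langle\cdot,\cdot\rangle$. The left-invariant vector field given by $v\in V$ is denoted by $\partial_v$, the horizontal gradient by $\nabla$ and the sub-Laplacian by $\Delta$. We set
\[
f:=\tfrac12\,\dd(e,\cdot)^2 .
\]
The eikonal equation $|\nabla f|^2=2f$ holds almost everywhere \cite{MSC01}. We say that $f$ is \emph{horizontally semiconcave} if there is $C$ such that $t\mapsto f(x\exp(tv))-Ct^2/2$ is concave for all $x\in\Gr$ and all unit vectors $v\in V$. A smooth function $\psi$ \emph{touches $f$ from below} at $x$ if $\psi\leqslant f$ near $x$, with equality at $x$.

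A control $u\in L^2([0,1],V)$ defines a horizontal curve $\gamma$ starting at $e$, which depends weakly continuously on $u$. Write $\Ad_t:=\Ad_{\gamma(t)}$. The curve with control $u+\delta$ is $\tilde\gamma\gamma$, where $\tilde\gamma$ has left logarithmic derivative $\Ad_t\delta(t)$. Its endpoint is therefore $\exp(\zeta)\gamma(1)$, with
\begin{equation}\label{eq:end}
\zeta=D\delta+\frac12\iint_{s<t}[\Ad_s\delta(s),\Ad_t\delta(t)]\,\dd s\,\dd t+O(\|\delta\|_2^3),\qquad D\delta:=\int_0^1\Ad_t\delta(t)\,\dd t .
\end{equation}

\begin{definition}
An \emph{extremal} is a pair $(\gamma,\lambda)$, where $\gamma$ has unit speed and $\lambda\in\g^*$ satisfies $\lambda(\Ad_tv)=\langle u(t),v\rangle$ for all $t$ and all $v\in V$. Its \emph{kernel} and \emph{second variation} are
\[
k(s,t)(v,v'):=\lambda([\Ad_sv,\Ad_tv']),\qquad I(\delta):=\|\delta\|_2^2-\iint_{s<t}k(s,t)(\delta(s),\delta(t))\,\dd s\,\dd t .
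\]
It is \emph{stable} if $\gamma$ is minimising and $I$ is not negative definite on any subspace of dimension greater than $\dim\g$.
\end{definition}

The curve $\gamma$ may be abnormal as well. It then carries many covectors $\lambda$, and stability depends on the one chosen.

\begin{lemma}\label{lem:touch}
Let $\gamma:[0,1]\to\Gr$ be a unit speed minimiser from $e$ to $x$, and let $\psi$ be a smooth function with
\[
\psi(\exp(\zeta)x)=f(x)+\lambda(\zeta)+\tfrac12R(\zeta)+O(|\zeta|^3),
\]
where $R$ is a quadratic form on $\g$. Then $\partial_v^2\psi(x)=R(\Ad_1v)$ for $v\in V$, and the following hold.
\begin{enumerate}[label=\normalfont(\roman*),noitemsep]
\item If $\psi$ touches $f$ from below at $x$, then $(\gamma,\lambda)$ is a stable extremal and $R\circ D\leqslant I$.
\item If $(\gamma,\lambda)$ is an extremal, $\gamma$ is the only minimiser from $e$ to $x$, and $I-R\circ D$ is coercive on $L^2$, then $\psi$ touches $f$ from below at $x$.
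\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from $x\exp(tv)=\exp(t\Ad_1v)x$. With $\zeta$ as in \eqref{eq:end},
\begin{equation}\label{eq:expand}
\tfrac12\|u+\delta\|_2^2-\psi(\exp(\zeta)x)=\int_0^1\langle u,\delta\rangle-\lambda(D\delta)+\tfrac12\big(I(\delta)-R(D\delta)\big)+O(\|\delta\|_2^3).
\end{equation}
In case (i), the left-hand side has a local minimum at $\delta=0$. Hence the linear term vanishes and $I\geqslant R\circ D$. In particular $I\geqslant0$ on $\ker D$, whose codimension is at most $\dim\g$.

In case (ii), let $x_j\to x$ and let $u+\delta_j$ be a minimising control for $x_j$. By uniqueness, $u+\delta_j$ converges weakly to $u$. The norms converge too, so $\delta_j\to0$ in $L^2$. Then \eqref{eq:expand} gives $f(x_j)\geqslant\psi(x_j)$ for large $j$.
\end{proof}

\subsection{The measure contraction property}

Let $\mathrm e_t(\gamma):=\gamma(t)$, and let $\mathrm Z_t(x,A)$ be the set of points $\gamma(t)$, where $\gamma:[0,1]\to\Gr$ is a constant speed minimiser from $x$ to a point of $A$. We use Ohta's definition \cite{Oht07}. As the property becomes stronger when $K$ increases, we only need $K\leqslant0$.

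\begin{definition}
The space satisfies $\MCP(K,N)$ if, for every point $x$ and every Borel set $A$ with $0<|A|<+\infty$, there is a probability measure $\Pi$ on the constant speed minimisers starting at $x$ such that $(\mathrm e_1)_\#\Pi$ is the uniform distribution on $A$ and, for all $t\in[0,1]$, the measure
\[
|A|\,(\mathrm e_t)_\#\bigg(t\Big(\frac{\sinh(t\theta)}{\sinh\theta}\Big)^{N-1}\Pi\bigg),\qquad\theta:=\dd(x,\gamma(1))\sqrt{-K/(N-1)},
\]
is bounded above by the Haar measure. When $\theta=0$, the weight is read as $t^N$.
\end{definition}

For bounded $\theta$, the weight is at least a fixed power of $t$. Thus $\MCP(K,N)$ implies that
\begin{equation}\label{eq:sets}
|\mathrm Z_t(e,A)|\geqslant t^{N'}|A|\quad\text{for all }t\in[0,1]\text{ and all open }A\subseteq\{\dd(e,\cdot)<2\},
\end{equation}
for some finite $N'$, with $N'=N$ if $K=0$.

The distortion coefficient $\beta_t(e,x)$ is the upper limit of $|\mathrm Z_t(e,A)|/|A|$ as the ball $A$ shrinks to $x$. Where $f$ is smooth, its logarithmic derivative at $t=1$ is $\Delta f(x)$. We need two forms of this relation that do not require smoothness. The first is a version of the Laplacian comparison theorem (compare \cite{CM20,RZ26}).

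\begin{lemma}\label{lem:nec}
Assume \eqref{eq:sets}. If $\psi$ touches $f$ from below at $x$ and $\dd(e,x)=1$, then $\Delta\psi(x)\leqslant N'$.
\end{lemma}

\begin{proof}
Suppose that $\Delta\psi>N'$ on a small neighbourhood $U$ of $x$. After subtracting a quartic term and shrinking $U$, we may assume that $\psi<f$ on $\overline U\setminus\{x\}$. For small $r>0$, the function $\chi:=(\psi+r-f)_+$ has compact support in $U$, and we extend it by zero. Let $A:=\{\chi>0\}$ and $d:=\dd(e,\cdot)$.

Along a minimiser $\gamma$ from $e$ to $x'\in A$ we have $f(\gamma(t))=t^2f(x')$. Hence, for $t$ close to $1$,
\[
\chi(\gamma(t))\geqslant\chi_t(x'),\qquad\chi_t:=\chi+(1-t)(d^2-d|\nabla\psi|)-o(1-t),
\]
where the last term can be taken independent of $x'$ and $\gamma$. It follows that $\mathrm Z_t(e,A\cap\{\chi_t>s\})\subseteq\{\chi>s\}$ for $s>0$. Applying \eqref{eq:sets} and integrating in $s$, we find $\int\chi\geqslant t^{N'}\int_A\chi_t$. Letting $t\to1$ and using $|\nabla f|\leqslant d$, we obtain
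\[
N'\int\chi\geqslant\int_A(d^2-d|\nabla\psi|)\geqslant\int_A(d|\nabla\psi|-|\nabla\psi|^2)\geqslant-\int\langle\nabla\chi,\nabla\psi\rangle=\int\chi\,\Delta\psi .
\]
This is a contradiction.
\end{proof}

The second form removes the Lipschitz assumption from the implication used in \cite{BaR20}. Its proof takes a weak limit of regularised flows, in the spirit of \cite{Amb04}.

\begin{lemma}\label{lem:suf}
\begin{enumerate}[label=\normalfont(\roman*),noitemsep]
\item Suppose there is $C\geqslant1$ such that $\partial_v^2\psi(x)\leqslant C$ whenever $|v|=1$, $\dd(e,x)=1$ and $\psi$ touches $f$ from below at $x$. Then $f$ is horizontally semiconcave with constant $C$.
\item If $f$ is horizontally semiconcave with constant $C$, then $\MCP(0,N)$ holds with $N=C\dim V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By dilation, the hypothesis holds at every $x\neq e$. It holds at $e$ because $f(\exp(tv))=t^2/2$. Suppose that concavity fails on a segment of a horizontal line, and choose coordinates $(t,\xi)$ around it in which $\partial_v=\partial_t$ and the line is $\xi=0$. There are $C'>C$, an affine function $\ell$ and an interval on which $f(t,0)-C't^2/2-\ell(t)$ vanishes at both ends and takes a negative value. For large $M$, the function $f-C't^2/2-\ell(t)+M|\xi|^2$ then has an interior minimum on a small closed tube around the segment. This gives a function touching $f$ from below with $\partial_v^2\psi=C'$, which is impossible.

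(ii) Let $f_r(x)$ be the average of $f(hx)$ against a smooth probability density in $h$, supported in the ball of radius $r$ about $e$. Then $f_r$ is smooth,
\[
\Delta f_r\leqslant N,\qquad|\nabla f_r|\leqslant\dd(e,\cdot)+r,
\]
and, as $r\to0$, we have $f_r\to f$ locally uniformly and $|\nabla f_r|^2-2f_r\to0$ in $L^1_{\mathrm{loc}}$.

Consider the flow $\dot x_t=\nabla f_r(x_t)/t$ for $t\in(0,1]$. The map $x_1\mapsto x_t$ is injective and, by Liouville's formula, its Jacobian determinant is at least $t^N$. Let $\Pi_r$ be the law of the trajectory when $x_1$ is uniform on $A$. Then $(\mathrm e_t)_\#\Pi_r$ has density at most $t^{-N}/|A|$. By Gronwall's lemma, the trajectories with $x_1$ in a bounded set are uniformly bounded and Lipschitz on compact subsets of $(0,1]$. A subsequence of $\Pi_r$ therefore converges weakly to a measure $\Pi$ on $C((0,1],\Gr)$, with the same density bounds and the same law of $x_1$.

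Along the flow,
\[
\frac{\dd}{\dd t}\frac{f_r(x_t)}{t^2}=\frac{(|\nabla f_r|^2-2f_r)(x_t)}{t^3}.
\]
By the density bound, the right-hand side tends to zero in $L^1(\dd t\otimes\Pi_r)$ when $x_1$ is restricted to a bounded set and $t$ to a compact subset of $(0,1]$. So $\Pi$-almost every curve satisfies $\dd(e,x_t)=t\,\dd(e,x_1)$. Its speed is at most $\dd(e,x_t)/t=\dd(e,x_1)$, so it extends to a constant speed minimiser starting at $e$. Other base points are reached by left translation.
\end{proof}

\subsection{Two estimates for differential equations}

We will use a Landau type inequality. If $\dot\phi=\psi+\chi$ on $[0,1]$, then integrating over intervals of length $h\leqslant1$ gives $\|\psi\|_\infty\leqslant\|\chi\|_\infty+2\|\phi\|_\infty/h+h\|\dot\psi\|_\infty$. Optimising in $h$, we get
\begin{equation}\label{eq:landau}
\|\psi\|_\infty\lesssim\|\chi\|_\infty+\|\phi\|_\infty+\big(\|\phi\|_\infty\|\dot\psi\|_\infty\big)^{1/2}.
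\end{equation}
The next lemma bounds quotients such as the one in \eqref{eq:borza}. It relies on a well-known chain argument (see \cite{NY99}).

\begin{lemma}\label{lem:noether}
Let $\mathcal V$ be a polynomial vector field on $\R^l$, let $\Phi:\R^l\to\R^{l'}$ be a polynomial map and let $C_0>0$. There is $C$ such that, for every trajectory $\xi:[0,1]\to\R^l$ of $\mathcal V$ with $\|\xi\|_\infty\leqslant C_0$ and every linear form $\mu$, the function $F=\mu\circ\Phi\circ\xi$ satisfies $F(1)^2\leqslant C\int_0^1F^2$.
\end{lemma}

\begin{proof}
The module of polynomial maps $\R^l\to\R^{l'}$ is Noetherian. Hence $\mathcal V^j\Phi=\sum_{i<j}h_i\mathcal V^i\Phi$ for some $j\geqslant1$ and some scalar polynomials $h_i$. Thus $\|F^{(j)}\|_2\lesssim\sum_{i<j}\|F^{(i)}\|_2$, uniformly in $\xi$ and $\mu$. Interpolation gives $\|F\|_{H^j}\lesssim\|F\|_2$, and $H^j$ embeds in $C([0,1])$.
\end{proof}

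\section{Geometry of the group \texorpdfstring{$\Gr$}{G}}

\subsection{The Lie algebra and its geodesics}\label{sec:group}

On $V=\R^2\oplus\R^4$, consider the bilinear forms
\begin{gather*}
\sigma:=\sum_{i=1}^4\dd z_i^2,\qquad q:=\dd y_1^2+\dd y_2^2+\sigma,\qquad\omega:=\dd z_1\wedge\dd z_2+\dd z_3\wedge\dd z_4,\\
\eps:=4\,\dd y_1\wedge\dd y_2,\qquad m:=q+\eps,\qquad n:=\sigma-\omega,
\end{gather*}
where $(\ell\wedge\ell')(v,v')=\ell(v)\ell'(v')-\ell(v')\ell'(v)$. They are part of the algebraic structure and are unrelated to $\langle\cdot,\cdot\rangle$. Each of $\sigma$, $\omega$ and $n$ has kernel $Y$. For $c,u\in V$, we define the two-form
\begin{equation}\label{eq:theta}
\Theta(c,u):=2m(c,u)\,\omega+m_c\wedge\omega_u+2n(c,u)\,\eps+n_c\wedge\eps_u+q_u\wedge\omega_c .
\end{equation}
For $y,y'\in Y$, we read off from \eqref{eq:theta} that
\begin{align}
\Theta(c,u)(y,\cdot)&=m(c,y)\,\omega_u&&\text{if }c\in Y,\label{eq:F1}\\
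\Theta(c,u)(y,\cdot)&=m(u,y)\,\omega_c-\eps(u,y)\,\sigma_c&&\text{if }u\in Y,\label{eq:F2}\\
\Theta(c,u)(y,y')&=2n(c,u)\,\eps(y,y')&&\text{for all }c,u.\label{eq:F3}
\end{align}

\begin{lemma}\label{lem:zero}
Let $c,u\neq0$. Then $\Theta(c,u)=0$ if and only if $c,u\in Y$ and $m(c,u)=0$. In particular, $\Theta(u,u)\neq0$.
\end{lemma}

\begin{proof}
If $c,u\in Y$, then $\Theta(c,u)=2m(c,u)\omega$. If $\Theta(c,u)=0$ and one of $c,u$ lies in $Y$, then so does the other, by \eqref{eq:F1} with $y=c$ or \eqref{eq:F2} with $y=u$.

It remains to exclude that $\Theta(c,u)=0$ while the components $c'',u''$ in $\R^4$ are both non-zero. Identify $\R^4$ with $\mathbb C^2$, so that $\omega(v,v')=\sigma(iv,v')$, and let $(\cdot|\cdot)$ be the Hermitian product. For $v\in\mathbb C^2$,
\[
0=\Theta(c,u)(v,iv)=2m(c,u)\,(v|v)+2\operatorname{Re}\big((c''|v)\overline{(u''|v)}\big).
\]
Taking $v\neq0$ with $(u''|v)=0$ gives $m(c,u)=0$. The last term then vanishes for every $v$, which forces $c''=isu''$ with $s$ real and non-zero. But then $n(c,u)=s\,\sigma(u,u)\neq0$, contradicting \eqref{eq:F3}.
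\end{proof}

Let $\g:=V\oplus\Lambda^2V\oplus V^*\oplus\R$, graded in degrees $1$ to $4$. For $u,v\in V$, $\Xi\in\Lambda^2V$ and $\ell\in V^*$, set
\begin{gather*}
[u,v]:=u\wedge v,\qquad[u,\Xi]:=\Theta(\cdot,u)(\Xi),\qquad[u,\ell]:=\ell(u),\\
[u\wedge v,\Xi]:=\big(\Theta(u,v)-\Theta(v,u)\big)(\Xi).
\end{gather*}
Brackets of total degree greater than $4$ are zero.

\begin{lemma}
These brackets make $\g$ a stratified Lie algebra. The plane $Y$ generates a Heisenberg subalgebra, and
\begin{equation}\label{eq:F4}
[y\wedge v,y'\wedge v']=\eps(y,y')\,\sigma(v,v')\qquad\text{for }y,y'\in Y,\ v,v'\in V.
\end{equation}
\end{lemma}

\begin{proof}
From \eqref{eq:theta},
\[
\Theta(u,v)-\Theta(v,u)=4\eps(u,v)\,\omega-4\omega(u,v)\,\eps+\sigma_u\wedge\eps_v-\sigma_v\wedge\eps_u .
\]
Its value on $(u',v')$ changes sign when the pairs $(u,v)$ and $(u',v')$ are exchanged. Thus the bracket on $\Lambda^2V$ is skew-symmetric, and \eqref{eq:F4} follows as well.

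The Jacobi identity on $V\times V\times\Lambda^2V$ is the definition of the last bracket. On $V\times V\times V$, it says that the cyclic sum of $\Theta(c,u)(v,v')$ over $u,v,v'$ vanishes. This is true for $2\ell(u)\Omega+\ell\wedge\Omega_u$ and for $q_u\wedge\ell$, whatever the linear form $\ell$ and the two-form $\Omega$, and \eqref{eq:theta} is a sum of three such terms.

By Lemma \ref{lem:zero}, no $c\neq0$ annihilates $[V,\Lambda^2V]$, so $V$ generates $\g$. Finally, \eqref{eq:F3} gives $[Y,[Y,Y]]=0$.
\end{proof}

From now on, $\Gr$ is the simply connected group with Lie algebra $\g$. Its dimension is $6+15+6+1=28$. We fix an arbitrary scalar product $\langle\cdot,\cdot\rangle$ on $V$. Along an extremal, the four components of $\lambda\circ\Ad_t$ are the control $u(t)$, a two-form $B(t)$, a vector $c(t)\in V$ and a number $a$.

\begin{proposition}
The extremals of $\Gr$ correspond to the solutions, with $|u|=1$, of
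\begin{equation}\label{eq:ham}
\dot u=B_u,\qquad\dot B=\Theta(c,u),\qquad\dot c=au,\qquad\dot a=0 .
\end{equation}
For $s\leqslant t$, their kernel is
\begin{equation}\label{eq:kernel}
\begin{split}
k(s,t)(v,v')=B(s)(v,v')&+\int_s^t\Theta(c(r),v)(u(r),v')\,\dd r\\
&-a\iint_{s<r<r'<t}[u(r)\wedge v,u(r')\wedge v']\,\dd r\,\dd r' .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Since $\frac{\dd}{\dd t}\Ad_t=\Ad_t\circ\mathrm{ad}_u$, the covector $\lambda_t=\lambda\circ\Ad_t$ is characterised by $\lambda_0=\lambda$ and $\dot\lambda_t=\lambda_t\circ\mathrm{ad}_u$. In components, this is \eqref{eq:ham}. The same rule shows that on the diagonal $k=B$ and $\partial_tk(v,v')=\Theta(c,v)(u,v')$. As the step is four, it also gives $\partial_s\partial_tk(v,v')=a[u(s)\wedge v,u(t)\wedge v']$ everywhere. Integrating twice yields \eqref{eq:kernel}.
\end{proof}

Let $\pi$ be the orthogonal projection onto $Y$, let $v^\perp:=v-\pi v$, and let $J$ be a rotation of $Y$ by a right angle, all with respect to $\langle\cdot,\cdot\rangle$. For a unit vector $X\in Y$, put
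\[
m_0:=m(X,X)>0,\qquad m_1:=m(X,JX),\qquad\eps_0:=\eps(X,JX)\neq0 .
\]
The number $\eps_0$ does not depend on $X$. The threshold in Theorem \ref{thm:main} comes from the function
\[
\Gamma(X):=2m(X,JX)+m(JX,X)=3q(X,JX)+\eps_0 .
\]
Let $q_1\geqslant q_2$ be the eigenvalues of $q|_Y$ relative to $\langle\cdot,\cdot\rangle$. Then $\tau=\sqrt{q_1/q_2}$ and $|\eps_0|=4\sqrt{q_1q_2}$, while $q(X,JX)$ ranges over the interval with endpoints $\pm(q_1-q_2)/2$. Therefore
\begin{equation}\label{eq:gamma}
\min_X|\Gamma(X)|=\sqrt{q_1q_2}\;\frac{3\tau+1}{2\tau}\,(3-\tau)_+ .
\end{equation}

\subsection{Extremals with a large covector}

Lemma \ref{lem:zero} suggests that, when $c$ is large, the velocity stays close to the direction $X\in Y$ for which $m(\pi c,X)=0$. We introduce coordinates adapted to this situation.

Consider an extremal along which $\pi c\neq0$. Define a number $\nu\neq0$ and a unit vector $X\in Y$, up to a common sign, by
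\begin{equation}\label{eq:frame}
m(\pi c,y)=\nu\langle JX,y\rangle\qquad\text{for all }y\in Y.
\end{equation}
Then $\pi c=\nu\,b(X)$ for a fixed linear automorphism $b$ of $Y$. By Lemma \ref{lem:zero}, the kernel of $\Theta(b(X),\cdot)$ is $\R X$. We set
\[
w:=u-X,\qquad\eta:=a/\nu,\qquad\kappa:=-\eta m_0,
\]
and we call $X,w,B,\eta,c^\perp$ the \emph{basic variables}. Note that $\omega_c$ and $\sigma_c$ lie in $Y^\perp$ and are invertible linear functions of $c^\perp$.

The symbol $\cR$ will stand for any polynomial in the basic variables, of degree at most one in $c^\perp$, each of whose monomials contains a component of $w$ and also contains $\eta$ or a component of $c^\perp$. Differentiating \eqref{eq:frame} gives
\[
\dot\nu/\nu=\eta\,m(\pi u,JX),\qquad\dot X=-\eta\,m(\pi u,X)\,JX .
\]
Consequently,
\[
\dot X=\kappa JX+\cR,\qquad\dot\eta=-\eta^2m_1+\cR,\qquad\dot\kappa=\eta^2m_0\Gamma(X)+\cR .
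\]
We split $\Theta(c,u)=\Theta(\pi c,u)+\Theta(c^\perp,X)+\Theta(c^\perp,w)$ and use \eqref{eq:F1} and \eqref{eq:F2} to find
\begin{align*}
\tfrac{\dd}{\dd t}B_X&=\kappa B_{JX}+m_0\omega_c+\cR,\\
\tfrac{\dd}{\dd t}B_{JX}&=-\kappa B_X+\nu\omega_w+m_1\omega_c-\eps_0\sigma_c+\cR .
\end{align*}
Now let
\[
p_1:=B_X-\kappa JX,\qquad p_2:=\omega_c-\eta\,(B_{JX})^\perp .
\]
Thus $p_1$ is orthogonal to $X$, and $p_2\in Y^\perp$. Since $B_{JX}=(B_{JX})^\perp-(\kappa+\langle p_1,JX\rangle)X$, we obtain
\begin{equation}\label{eq:small}
\left\{
\begin{aligned}
\dot w&=B_w+p_1+\cR,\\
\dot p_1&=m_0\big(p_2-\eta^2\Gamma(X)JX\big)-\kappa\langle p_1,JX\rangle X+\cR,\\
\dot p_2&=\eps_0\eta\,\sigma_c-\eta m_1p_2+\eta\kappa\,p_1^\perp+\cR .
\end{aligned}
\right.
\end{equation}
In the last line, the two large terms $\frac{\dd}{\dd t}\omega_c=a\omega_w$ and $-\eta\nu\omega_w$ have cancelled.

Finally, we introduce the \emph{rescaled variables}
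\[
W:=\nu w,\qquad P_1:=\nu p_1,\qquad P_2:=\nu p_2,\qquad P_3:=a\sigma_c,\qquad E:=\nu\eta^2=a\eta .
\]
Let $\cL(\cdots)$ denote a linear expression in its arguments whose coefficients are polynomials in the basic variables that vanish when $\eta=0$ and $c^\perp=0$. From \eqref{eq:ham} and \eqref{eq:small},
\begin{equation}\label{eq:big}
\left\{
\begin{aligned}
\dot B&=\Theta(b(X),W)+\Theta(c^\perp,X+w),&\dot c^\perp&=\eta W^\perp,\\
\dot W&=B_W+P_1+\cL(W),&\dot E&=\cL(E),\\
\dot P_1&=m_0\big(P_2-E\,\Gamma(X)JX\big)+\cL(W,P_1),\quad&&\\
\dot P_2&=\eps_0P_3+\cL(W,P_1,P_2),&\dot P_3&=E\sigma_W .
\end{aligned}
\right.
\end{equation}
Together with the equations for $X$, $w$ and $\eta$, this is a closed polynomial system in the basic and rescaled variables. It depends only on the scalar product, and the large quantities $\nu$ and $a$ no longer appear in it.

The kernel is also controlled by these variables. Indeed, $\Theta(\pi c,v)(X,\cdot)=0$ by \eqref{eq:F1}. For the last term of \eqref{eq:kernel}, we use \eqref{eq:F4} together with $aw=\eta W$ and $|a\dot X|\lesssim|E|$. On a bounded interval, this gives
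\begin{equation}\label{eq:kernel2}
k(s,t)(v,v')=B(s)(v,v')+\int_s^t\Theta(b(X),v)(W,v')\,\dd r+O\big(\|c^\perp\|_\infty+\|\eta W\|_\infty+\|E\|_\infty\big)
\end{equation}
for unit vectors $v,v'$.

\begin{proposition}\label{prop:compact}
Assume that $\tau<3$, and let $C_0>0$. There is $C$ such that every extremal on $[0,1]$ with $\|B\|_\infty\leqslant C_0$ satisfies one of the following, where $\Lambda:=|c(0)|+|a|$:
\begin{enumerate}[label=\normalfont(\alph*),noitemsep]
\item $\Lambda\leqslant C$;
\item $\pi c$ does not vanish, $|\nu|\geqslant\Lambda/C$ and, for a suitable sign in \eqref{eq:frame}, all the basic and rescaled variables are bounded by $C$ on $[0,1]$.
\end{enumerate}
\end{proposition}

\begin{proof}
It is enough to show that any sequence of such extremals with $\Lambda\to+\infty$ has a subsequence satisfying (b) with a uniform constant. We omit the index.

The controls are uniformly Lipschitz. Along a subsequence, $(u,c/\Lambda,a/\Lambda)$ therefore converges uniformly to some $(u_\infty,c_\infty,a_\infty)$, with $\dot c_\infty=a_\infty u_\infty$ and $|c_\infty(0)|+|a_\infty|=1$. Integrating the equation for $B$ and dividing by $\Lambda$, we find that $\Theta(c_\infty,u_\infty)=0$. If $c_\infty(t_0)=0$, then $a_\infty\neq0$, and dividing by $t-t_0$ gives $\Theta(u_\infty(t_0),u_\infty(t_0))=0$. This contradicts Lemma \ref{lem:zero}. So $c_\infty$ does not vanish, $c_\infty$ and $u_\infty$ lie in $Y$, and $m(c_\infty,u_\infty)=0$. It follows that $|\nu|\gtrsim\Lambda$, that $\eta$ is bounded and, for the right sign, that $\|w\|_\infty\to0$.

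We next bound $s:=1+\|c^\perp\|_\infty$, which is comparable to $1+\|p_2\|_\infty$. The function $p_1$ is bounded, and \eqref{eq:small} gives
\[
\dot p_1=m_0p_2+O(1+s\|w\|_\infty),\qquad\tfrac{\dd}{\dd t}(m_0p_2)=O(s).
\]
By \eqref{eq:landau}, $s\lesssim1+s\|w\|_\infty+\sqrt s$. Hence all the basic variables are bounded, and so is $\dot X$.

Set $Q_2:=m_0(P_2-E\,\Gamma(X)JX)$ and $Q_3:=m_0\eps_0P_3$. Since $\tau<3$, the function $\Gamma$ is bounded away from zero. As $P_2\in Y^\perp$, the norm $|Q_2|$ is thus comparable to $|P_2|+|E|$. Also, $|\Theta(b(X),W)|$ is comparable to $|W|$, because $\langle w,X\rangle=-|w|^2/2$ and $w$ is small. Let
\[
s_1:=1+\|W\|_\infty,\quad s_2:=s_1+\|P_1\|_\infty,\quad s_3:=s_2+\|Q_2\|_\infty,\quad s_4:=s_3+\|Q_3\|_\infty .
\]
The system \eqref{eq:big} implies that
\begin{gather*}
\dot B=\Theta(b(X),W)+O(1),\qquad\dot W=P_1+O(s_1),\qquad\dot P_1=Q_2+O(s_2),\\
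\dot Q_2=Q_3+O(s_3),\qquad\dot Q_3=O(s_4+s_1s_3).
\end{gather*}
We apply \eqref{eq:landau} to each of the first four equations and obtain
\[
s_1^2\lesssim s_2,\qquad s_2^2\lesssim s_1s_3,\qquad s_3^2\lesssim s_2s_4,\qquad s_4^2\lesssim s_3(s_4+s_1s_3).
\]
In other words,
\[
s_1\lesssim\frac{s_2}{s_1}\lesssim\frac{s_3}{s_2}\lesssim\frac{s_4}{s_3}\lesssim\sqrt{s_1}.
\]
Therefore $s_1$ is bounded, and then so are $s_2$, $s_3$ and $s_4$.
\end{proof}

\subsection{A bound for stable extremals}

We now show that stability provides the hypothesis of Proposition \ref{prop:compact}. Here $|B|^2=\sum_i|B_{e_i}|^2$ for an orthonormal basis $(e_i)$ of $V$.

\begin{proposition}\label{prop:stable}
If $\tau<3$, there is $C_0$ such that $\|B\|_\infty\leqslant C_0$ for every stable extremal on $[0,1]$.
\end{proposition}

\begin{proof}
Suppose that $\rho:=\|B\|_\infty\to+\infty$ along a sequence of stable extremals. We move a maximum point of $|B|$ to time $0$ and dilate by $\rho$. This divides $B$, $c$, $a$ and $k$ by $\rho$, $\rho^2$, $\rho^3$ and $\rho$ respectively, and preserves stability. We obtain stable extremals with $|B|\leqslant1=|B(0)|$ on intervals of length $\rho$. Along a subsequence, these intervals exhaust a half-line. We take it to be $[0,+\infty)$, the other case being symmetric.

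\medskip\noindent\textit{Step 1: the limit when $|c(0)|+|a|\to+\infty$.}
On each interval $[l,l+1]$, alternative (b) of Proposition \ref{prop:compact} eventually holds, with a constant independent of $l$. We have $|\nu|\to+\infty$ and $w=W/\nu\to0$, so the signs chosen on adjacent intervals agree. A subsequence converges locally uniformly to a bounded solution of \eqref{eq:big} on $[0,+\infty)$.

In the limit, $w$, $p_1$, $p_2$ and $\eta^2=E/\nu$ vanish. Thus $c^\perp=0$, $B_X=0$, the terms $\cL$ disappear, and $X$ and $E$ are constant. The bounded function $\langle P_1,JX\rangle$ has constant derivative $-m_0E\,\Gamma(X)$, so $E=0$. Then $P_3$ is constant, and $P_1$ is a bounded polynomial, hence constant. Writing $b=b(X)$ and using \eqref{eq:kernel2}, we arrive at
\begin{equation}\label{eq:limit}
\begin{gathered}
\dot B=\Theta(b,W),\qquad\dot W=B_W+P_1,\\
k(s,t)(v,v')=B(s)(v,v')+\int_s^t\Theta(b,v)(W,v')\,\dd r .
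\end{gathered}
\end{equation}
Here $k$ is the locally uniform limit of the kernels, $W$ is bounded, and $P_1$ is a constant vector orthogonal to $X$.

\medskip\noindent\textit{Step 2: the limit when $|c(0)|+|a|$ is bounded.}
A subsequence converges to an extremal that is minimising on $[0,+\infty)$, with $|B|\leqslant1=|B(0)|$. The curves with controls $u(T\,\cdot)$ are also minimising. Along a sequence $T\to+\infty$, they converge to a unit speed minimising ray, and their controls converge weakly to its control $u_\infty$. Put $x_\infty(t):=\int_0^tu_\infty$, and note that $x_\infty\neq0$ almost everywhere.

Suppose that $a\neq0$. Dividing $B(Tt)-B(0)$ by $T^2$ and passing to the limit, we find that $\Theta(x_\infty,u_\infty)=0$ almost everywhere. By Lemma \ref{lem:zero}, the ray lies in the Heisenberg subgroup generated by $Y$. The only minimising rays of the Heisenberg group are straight, so $u_\infty$ is constant and $\Theta(u_\infty,u_\infty)=0$. This is impossible.

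Hence $a=0$ and $c$ is constant. If $c=0$, then $k=B$ is constant. If $c\neq0$, dividing by $T$ instead gives $\Theta(c,u_\infty)=0$, and so $c\in Y$. Then $\eta$, $c^\perp$, $P_2$ and $E$ vanish, $\nu$ and $X$ are constant, and \eqref{eq:limit} holds again, now with $P_1=\nu B_X$.

\medskip\noindent\textit{Step 3: $B$ is square integrable.}
In all cases, the limiting kernel has the form
\[
k(s,t)=B(s)+M(t)-M(s),\qquad|M(t)|\lesssim|B(t)| .
\]
When $k$ is constant, we take $M=0$. In \eqref{eq:limit}, the linear map $W\mapsto\Theta(b,\cdot)(W,\cdot)$ vanishes on $\R X$ by \eqref{eq:F1}. It therefore factors through $W\mapsto\Theta(b,W)=\dot B$, and we can take for $M$ a fixed linear function of $B$.

For a compactly supported Lipschitz function $\xi:(0,+\infty)\to V$, the second variation associated with this kernel is
\[
I(\dot\xi)=\int\Big(|\dot\xi|^2-B(\xi,\dot\xi)-M(\xi,\dot\xi)-M(\dot\xi,\xi)\Big)\dd t .
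\]
There is $T_0$ such that $I(\dot\xi)\geqslant0$ whenever $\xi$ is supported in $[T_0,+\infty)$. Otherwise we could find $\dim\g+1$ negative directions with disjoint supports. The form $I$ would be negative definite on their span, and so would the second variations of the approximating extremals, contradicting stability.

Let $(e_i(t))$ be an orthonormal frame of $V$ solving $\dot e_i=\frac12B_{e_i}$, and take $\xi=\phi e_i$ with $\phi$ scalar and supported in $[T_0,+\infty)$. Summing over $i$, we get
\[
0\leqslant\int\Big(6\dot\phi^2-\tfrac14|B|^2\phi^2-2\phi\dot\phi\operatorname{tr}M\Big)\leqslant C\int\dot\phi^2-\frac18\int|B|^2\phi^2 .
\]
We let $\phi$ equal $1$ on $[T_0+1,T]$ and decrease linearly to $0$ on the two adjacent unit intervals. As $T\to+\infty$, this shows that $\int_0^{+\infty}|B|^2<+\infty$.

\medskip\noindent\textit{Step 4: conclusion.}
Since $|B(0)|=1$, the form $B$ is not constant, so we are in the situation \eqref{eq:limit}. There $\dot B$ and $\ddot B$ are bounded, whence $B\to0$ and $\dot B\to0$ at infinity. The component $W_0$ of $W$ orthogonal to $X$ therefore tends to zero, while $\dot W_0\to P_1$. Thus $P_1=0$, and $B_X=0$ in both Step 1 and Step 2. Now $\dot W_0=B_{W_0}$, so $|W_0|$ is constant and must be zero. This gives $\dot B=0$, a contradiction.
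\end{proof}

\section{Distortion in the group \texorpdfstring{$\Gr$}{G}}

\subsection{Computation along circles}

In this subsection, $\tau$ is arbitrary. Fix a unit vector $X\in Y$ and constants $\kappa\in(0,1)$ and $a\in\R$. Consider the circle given by
\[
u(t)=\cos(\kappa t)X+\sin(\kappa t)JX,\qquad y(t):=\int_0^tu=\frac{\sin(\kappa t)X+(1-\cos(\kappa t))JX}{\kappa}.
\]
The curve $\gamma:[0,1]\to\Gr$ with control $u$ is the only minimiser between its endpoints. Indeed, $\pi$ induces a morphism from $\g$ onto the Heisenberg algebra $Y\oplus\Lambda^2Y$. This morphism does not increase lengths, it decreases the length of any control that is not $Y$-valued, and the image of $\gamma$ is a unique minimiser of the Heisenberg group.

Let $\Omega(v,v'):=\langle J\pi v,v'\rangle$. We obtain a solution of \eqref{eq:ham}, and hence a covector $\lambda$ for $\gamma$, by setting
\[
c(t)=-\frac{am_0}{\kappa}\,b(X)+a\,y(t),\qquad B(t)=\kappa\Omega+\varphi(t)\,\omega,\qquad\varphi(t):=2\int_0^tm(c,u).
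\]
With $m_2:=m(JX,X)$ and $m_3:=m(JX,JX)$, expanding $m(c,u)$ gives
\[
\dot\varphi(t)=\frac{2a}{\kappa}\big(1-\cos(\kappa t)\big)\Big[m_1+(m_1+m_2)\cos(\kappa t)+(m_3-m_0)\sin(\kappa t)\Big].
\]
By \eqref{eq:kernel}, \eqref{eq:F1} and \eqref{eq:F4}, the kernel is
\[
k(s,t)=\kappa\Omega+\frac{\varphi(s)+\varphi(t)}{2}\,\omega-a\eps_0\,\frac{\kappa(t-s)-\sin(\kappa(t-s))}{\kappa^2}\,\sigma .
\]

We now flatten the circle to a horizontal line. Fix $\rho>0$, put $a=\rho^4/(\eps_0\kappa)$ and let $\kappa\to0$. The covector diverges, but the kernel converges uniformly to
\begin{equation}\label{eq:k0}
k_0(s,t)=\frac{\varphi_0(s)+\varphi_0(t)}{2}\,\omega-\rho^4\frac{(t-s)^3}{6}\,\sigma,\qquad\varphi_0(t):=\frac{\rho^4\,\Gamma(X)}{3\eps_0}\,t^3 .
\end{equation}
These are the two terms announced in the introduction.

\begin{proposition}\label{prop:circle}
There is $\theta>0$, which can be chosen uniformly on compact sets of scalar products, with the following property. If $\rho^3|\Gamma(X)|\leqslant\theta$ for some unit vector $X\in Y$, then there is a function $\psi$ touching $f$ from below at a point $x$, with $\dd(e,x)=1$ and
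\[
\Delta\psi(x)=\theta\rho\operatorname{tr}\sigma .
\]
\end{proposition}

\begin{proof}
For $\delta\in L^2([0,1],V)$, let $\xi_1,\dots,\xi_4$ be its successive primitives vanishing at $0$, and put $v:=\xi_1(1)$. Along the extremal above, consider the quadratic form
\[
\tilde I(\delta):=I(\delta)+\lambda([D\delta,\Ad_1v])=I(\delta)+\int_0^1k(s,1)(\delta(s),v)\,\dd s .
\]
As $\kappa\to0$, it converges in operator norm to the form $\tilde I_0$ built from \eqref{eq:k0}. Integration by parts gives
\[
\tilde I_0(\delta)=\|\delta\|_2^2+\rho^4\int_0^1\sigma(\xi_2,\xi_2)-\int_0^1\varphi_0\,\omega(\xi_1,\delta)-\rho^4\sigma(\xi_3(1),\xi_2(1)).
\]

Assume first that $X\wedge\xi_2(1)=0$. Then $\sigma(\xi_2(1),\cdot)=0$, and the last term vanishes. Write $\|\xi\|_\sigma^2:=\int_0^1\sigma(\xi,\xi)$ and $S:=\|\delta\|_2^2+\rho^4\|\xi_2\|_\sigma^2$. We have $\|\xi_1\|_\sigma^2=-\int_0^1\sigma(\xi_2,\delta)$, so
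\[
\|\xi_1\|_\sigma\|\delta\|_\sigma\leqslant\|\xi_2\|_\sigma^{1/2}\|\delta\|_\sigma^{3/2}\lesssim S/\rho .
\]
It follows that
\[
\Big|\int_0^1\varphi_0\,\omega(\xi_1,\delta)\Big|\lesssim\rho^3|\Gamma(X)|\,S,\qquad\sigma(v,v)=2\int_0^1\sigma(\xi_1,\delta)\lesssim S/\rho,
\]
with constants that are locally uniform in the scalar product. If $\theta$ is small enough, we thus have $\tilde I_0(\delta)-\theta\rho\,\sigma(v,v)\geqslant\frac12\|\delta\|_2^2$.

A bounded quadratic form that is coercive on the kernel of a bounded operator of finite rank becomes coercive once a large multiple of the squared norm of that operator is added. Hence there is $M>0$ such that
\begin{equation}\label{eq:coercive}
\tilde I_0(\delta)-\theta\rho\,\sigma(v,v)+M|X\wedge\xi_2(1)|^2
\end{equation}
is coercive on all of $L^2$.

For $\zeta\in\g$, with components $\zeta_1\in V$ and $\zeta_2\in\Lambda^2V$ in the first two layers, define
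\[
R(\zeta):=\theta\rho\,\sigma(\zeta_1,\zeta_1)-M|y(1)\wedge\zeta_1-\zeta_2|^2-\lambda([\zeta,\Ad_1\zeta_1]).
\]
If $\zeta=D\delta$, then $\zeta_1=v$ and $y(1)\wedge\zeta_1-\zeta_2=\int_0^1(y(1)-y(t))\wedge\delta(t)\,\dd t$. This last expression tends to $X\wedge\xi_2(1)$ as $\kappa\to0$. So $I-R\circ D$ converges in operator norm to \eqref{eq:coercive}, and it is coercive for small $\kappa>0$.

For such a $\kappa$, let $x:=\gamma(1)$ and $\psi(\exp(\zeta)x):=f(x)+\lambda(\zeta)+\frac12R(\zeta)$. By Lemma \ref{lem:touch}(ii), $\psi$ touches $f$ from below at $x$. The last two terms of $R$ vanish on $\Ad_1V$, so $\partial_{v'}^2\psi(x)=\theta\rho\,\sigma(v',v')$ for every $v'\in V$. Taking the trace concludes the proof.
\end{proof}

\subsection{Curvature-dimension estimates}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (iii)$\Rightarrow$(ii) is Lemma \ref{lem:suf}(ii), and (ii)$\Rightarrow$(i) is clear.

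We prove (i)$\Rightarrow$(iv). If $\tau\geqslant3$, then $\Gamma$ has a zero by \eqref{eq:gamma}, and Proposition \ref{prop:circle} applies with every $\rho>0$. By Lemma \ref{lem:nec}, the inequality \eqref{eq:sets} fails for every $N'$. Hence no $\MCP(K,N)$ holds.

It remains to prove (iv)$\Rightarrow$(iii). Let $\tau<3$, let $\psi$ touch $f$ from below at a point $x$ with $\dd(e,x)=1$, and let $v\in V$ be a unit vector. Lemma \ref{lem:touch}(i) provides a stable extremal from $e$ to $x$. By Proposition \ref{prop:stable}, it satisfies one of the alternatives of Proposition \ref{prop:compact}, with a constant depending only on the scalar product. This has two consequences.

Firstly, its kernel is uniformly bounded, by \eqref{eq:kernel} in case (a) and by \eqref{eq:kernel2} in case (b). Therefore $I(\delta)\leqslant C\|\delta\|_2^2$ for all $\delta$.

Secondly, $u$ is a linear function of a uniformly bounded trajectory of one of two fixed polynomial systems, namely \eqref{eq:ham} in case (a) and the closed system containing \eqref{eq:big} in case (b). We append to it the constant $v$ and the matrix $\Ad_t$, which is bounded and solves $\frac{\dd}{\dd t}\Ad_t=\Ad_t\circ\mathrm{ad}_u$. Lemma \ref{lem:noether} then gives
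\[
\mu(\Ad_1v)^2\leqslant C\int_0^1\mu(\Ad_tv)^2\,\dd t\qquad\text{for all }\mu\in\g^* .
\]
By the Riesz representation theorem, there is a scalar function $\phi$ with $\|\phi\|_2^2\leqslant C$ and $D(\phi v)=\Ad_1v$. Using Lemma \ref{lem:touch} once more, we conclude that
\[
\partial_v^2\psi(x)=R(\Ad_1v)\leqslant I(\phi v)\leqslant C^2 .
\]
By Lemma \ref{lem:suf}(i), the function $f$ is horizontally semiconcave.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
By Theorem \ref{thm:main}, we have $\tau<3$. We apply Proposition \ref{prop:circle} with $\rho=(\theta/\min|\Gamma|)^{1/3}$. Lemma \ref{lem:nec} gives $N\geqslant\theta\rho\operatorname{tr}\sigma$, and $\min|\Gamma|\lesssim3-\tau$ by \eqref{eq:gamma}.
\end{proof}

\begin{remark}\label{rem:last}
For a unit vector $X\in Y$ and any $\nu\in\R$, the data $u=X$, $B=0$, $c=\nu b(X)$, $a=0$ define an extremal with $k=0$. By Lemma \ref{lem:touch}(ii) with $R=0$, functions with arbitrarily large differential touch $f$ from below at $\exp(X)$. So the distance is not Lipschitz in charts near this point, whatever the scalar product.

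Furthermore, a graded morphism from $\g$ onto the Engel algebra would provide vectors $c,u,v$ with $\Theta(c,u)=0$ and $\Theta(c,v)(u,v)\neq0$. Lemma \ref{lem:zero} and \eqref{eq:F1} exclude this.
\end{remark}

By \cite{BaR20}, the validity of the $\MCP$ does not depend on the scalar product in step two, and Theorem \ref{thm:main} shows that it can in step four. We do not know what happens in step three, nor whether the exponent $1/3$ in Proposition \ref{prop:rate} is sharp.

\begin{thebibliography}{MSC01}\small

\bibitem[ABB20]{ABB20} A. Agrachev, D. Barilari and U. Boscain. \emph{A comprehensive introduction to sub-Riemannian geometry}. Cambridge University Press, 2020.

\bibitem[Amb04]{Amb04} L. Ambrosio. Transport equation and Cauchy problem for $BV$ vector fields. \emph{Invent. Math.} 158 (2004).

\bibitem[BaR20]{BaR20} Z. Badreddine and L. Rifford. Measure contraction properties for two-step analytic sub-Riemannian structures and Lipschitz Carnot groups. \emph{Ann. Inst. Fourier} 70 (2020).

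\bibitem[Bor22]{Bor22} S. Borza. Distortion coefficients of the $\alpha$-Grushin plane. \emph{J. Geom. Anal.} 32 (2022). arXiv:2010.16350.

\bibitem[BoR25]{BoR25} S. Borza and L. Rizzi. Failure of the measure contraction property via quotients in higher-step sub-Riemannian structures. arXiv:2505.09681.

\bibitem[BT23]{BT23} S. Borza and K. Tashiro. Measure contraction property, curvature exponent and geodesic dimension of sub-Finsler $\ell^p$-Heisenberg groups. Preprint, 2023.

\bibitem[CM20]{CM20} F. Cavalletti and A. Mondino. New formulas for the Laplacian of distance functions and applications. \emph{Anal. PDE} 13 (2020).

\bibitem[DLZ24]{DLZ24} F. Dragoni, Q. Liu and Y. Zhang. Horizontal semiconcavity for the square of Carnot--Carath\'eodory distance on step 2 Carnot groups and applications to Hamilton--Jacobi equations. arXiv:2402.19164.

\bibitem[Jui09]{Jui09} N. Juillet. Geometric inequalities and generalized Ricci bounds in the Heisenberg group. \emph{Int. Math. Res. Not.} (2009), no. 13.

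\bibitem[Jui21]{Jui21} N. Juillet. Sub-Riemannian structures do not satisfy Riemannian Brunn--Minkowski inequalities. \emph{Rev. Mat. Iberoam.} 37 (2021).

\bibitem[MM16]{MM16} A. Montanari and D. Morbidelli. On the lack of semiconcavity of the subRiemannian distance in a class of Carnot groups. \emph{J. Math. Anal. Appl.} 444 (2016).

\bibitem[MSC01]{MSC01} R. Monti and F. Serra Cassano. Surface measures in Carnot--Carath\'eodory spaces. \emph{Calc. Var. Partial Differential Equations} 13 (2001).

\bibitem[NY99]{NY99} D. Novikov and S. Yakovenko. Trajectories of polynomial vector fields and ascending chains of polynomial ideals. \emph{Ann. Inst. Fourier} 49 (1999).

\bibitem[Oht07]{Oht07} S. Ohta. On the measure contraction property of metric measure spaces. \emph{Comment. Math. Helv.} 82 (2007).

\bibitem[Rif13]{Rif13} L. Rifford. Ricci curvatures in Carnot groups. \emph{Math. Control Relat. Fields} 3 (2013).

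\bibitem[Riz16]{Riz16} L. Rizzi. Measure contraction properties of Carnot groups. \emph{Calc. Var. Partial Differential Equations} 55 (2016).

\bibitem[RZ26]{RZ26} L. Rizzi and Y. Zhang. A two-step ideal sub-Riemannian structure with no measure contraction properties. arXiv:2609.29698.

\bibitem[Stu06]{Stu06} K.-T. Sturm. On the geometry of metric measure spaces. II. \emph{Acta Math.} 196 (2006).

\end{thebibliography}

\end{document}
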